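\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\intr}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainone}{Theorem \ref{thm:homeo}}
\newtheorem*{maintwo}{Theorem \ref{thm:mcg}}
\newtheorem*{mainthree}{Theorem \ref{thm:diffSB}}
\newtheorem*{mainfour}{Theorem \ref{thm:diff}}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

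\title{Fixed points for SB-generated transformation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vlamis showed that many transformation groups are SB-generated, and so have a large-scale geometry that depends only on the abstract group. We ask whether this geometry can be modeled on a nonpositively curved space or a reflexive Banach space, and show that for several principal examples no part of it can. Every isometric action of the identity component of the homeomorphism group of a closed manifold on a complete CAT(0) space or a reflexive Banach space has a fixed point. No continuity, separability, or dimension bound is assumed. The same holds for the mapping class group of the plane minus a Cantor set, although this group is Gromov hyperbolic and of infinite diameter. We also show that the identity component of the \(C^r\) diffeomorphism group of a closed \(n\)-manifold is SB-generated for finite \(r\neq n+1\), and that it fixes a point in every complete CAT(0) space when \(r<1+n/2\).
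\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Once a group has a canonical geometry, one wants a good model for it: a tree, a cube complex, a space of nonpositive curvature, or a Banach space on which the group acts. Finitely generated groups always have a model of the last kind, since every countable group acts properly on a reflexive Banach space \cite{BG}. Hyperbolic groups even act properly on \(L^p\)-spaces \cite{Yu}. For nonpositive curvature there are two well-known questions in the tradition of Gromov. Does every hyperbolic group act geometrically on a CAT(0) space? Can an infinite finitely generated group fix a point whenever it acts on a complete CAT(0) space?

Building on work of Rosendal \cite{RosendalBook}, Vlamis \cite{Vlamis} studied the widest class of abstract groups for which such questions make sense. A subset of a group is \emph{strongly bounded} if every left-invariant metric is bounded on it, and a group is \emph{SB-generated} if it has a strongly bounded generating set. The word metrics of these generating sets are all bi-Lipschitz equivalent, and Vlamis showed that many transformation groups are SB-generated.

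In this paper, we answer the questions above in the class of SB-generated groups. The answers are as extreme as possible, and they are supplied by the most familiar examples. Recall that a \emph{Hadamard space} is a complete CAT(0) space.

\begin{Def}[Fixed-point property]
A \emph{test space} is a Hadamard space or a real reflexive Banach space. A group has the \emph{fixed-point property} if each of its isometric actions on a test space has a global fixed point.
\end{Def}

The actions are those of the abstract group, and the spaces may be non-separable and infinite-dimensional. The fixed-point property includes Serre's property FA and property FH. It also forces bounded orbits on \(L^1\)-spaces and on CAT(0) cube complexes of any dimension, because their \(\ell^1\)-metrics are of negative type. A strongly bounded group has the property trivially. Our interest is in groups of infinite diameter.

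\subsection*{Homeomorphism groups of closed manifolds}

All manifolds are connected, and a subscript \(0\) denotes the identity component.

\begin{mainone}
If \(M\) is a closed manifold, then \(\Homeo_0(M)\) has the fixed-point property.
\end{mainone}

These groups can be very large. If \(\dim M\geq2\) and \(\pi_1(M)\) is infinite, then \(\Homeo_0(M)\) contains a coarsely embedded copy of every separable metric space \cite{MannRosendal}. If \(M\) is an orientable surface of positive genus, it acts with unbounded orbits on the fine curve graph, which is Gromov hyperbolic \cite{BHW}; see \cite{Boke} for the projective plane. By Theorem \ref{thm:homeo}, the fine curve graph is not equivariantly quasi-isometric to any Hadamard space.

The fixed set of a normal subgroup is invariant and is again a test space. We therefore obtain a rigidity statement for the full homeomorphism group.

\begin{corollary}
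Let \(M\) be a closed manifold. Every isometric action of \(\Homeo(M)\) on a test space preserves a nonempty closed convex set on which it factors through the mapping class group \(\mcg(M)\). \qed
\end{corollary}

One case of Theorem \ref{thm:homeo} follows from earlier work. An action on a \emph{separable} reflexive space is continuous by a theorem of Mann \cite{Mann}, and is then trivial by a theorem of Megrelishvili \cite{Meg} and the simplicity of \(\Homeo_0(M)\). That argument does not reach Hadamard spaces, nor spaces such as \(\ell^2(M)\) that are built from the natural discrete actions of the group.

\subsection*{Big mapping class groups}

Let \(F\) be an orientable borderless surface of finite type, and let \(K\subset F\) be a Cantor set. Filling in \(K\) defines a surjection \(\mcg(F\ssm K)\to\mcg(F)\). We call its kernel the \emph{Cantor braid group}.

\begin{maintwo}
In every isometric action of \(\mcg(F\ssm K)\) on a test space, the Cantor braid group has a fixed point.
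\end{maintwo}

If \(\mcg(F)\) is infinite, then it acts without a fixed point on a Hadamard space, namely the Weil--Petersson completion of Teichm\"uller space \cite{Wolpert} or, for the torus, the hyperbolic plane. This gives a classification.

\begin{corollary}
The group \(\mcg(F\ssm K)\) has the fixed-point property if and only if \(F\) is a sphere with at most three punctures. \qed
\end{corollary}

The case of the plane is the most striking. By work of Bavard \cite{Bavard}, Mann--Rafi \cite{MannRafi}, and Schaffer-Cohen \cite{SC}, combined with \cite{Vlamis}, the group \(\mcg(\br^2\ssm K)\) is SB-generated and is quasi-isometric to the ray graph, which is hyperbolic and unbounded.

\begin{corollary}\label{cor:hyperbolic}
The group \(\mcg(\br^2\ssm K)\) is an SB-generated Gromov hyperbolic group of infinite diameter that has a fixed point in every isometric action on a Hadamard space or a reflexive Banach space. \qed
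\end{corollary}

So a single group settles the SB-generated versions of both questions of the first paragraph. It also shows that neither of the two Banach space theorems quoted there extends to SB-generated groups. For earlier fixed-point theorems for finite-type mapping class groups, under a bound on the dimension of the space, see \cite{Bridson}. Rosendal \cite{RosendalEq} gave an unbounded Polish group, the isometry group of the integral Urysohn space, whose continuous actions on reflexive spaces all have fixed points.

\subsection*{Diffeomorphism groups}

We first add a family to Vlamis's list. Throughout, \(r\) is a positive integer.

\begin{mainthree}
If \(M\) is a closed smooth \(n\)-manifold and \(r\neq n+1\), then \(\Diff^r_0(M)\) is SB-generated.
\end{mainthree}

Cohen \cite{Cohen} proved the topological version, CB-generation, in dimension one. These groups always have infinite diameter, as the logarithm of the bi-Lipschitz constant is an unbounded length function. The subgroup supported in a ball is unbounded for the same reason, so the next theorem needs more than the previous two.

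\begin{mainfour}
Let \(M\) be a closed smooth \(n\)-manifold. If \(r<1+n/2\), then every isometric action of \(\Diff_0^r(M)\) on a Hadamard space has a fixed point.
\end{mainfour}

This covers \(C^1\) diffeomorphisms in every dimension. For the circle the range is sharp: when \(r\geq2\), the Liouville cocycle used by Navas \cite{Navas} gives an action of \(\Diff^r_0(\mathbb S^1)\) on a Hilbert space with no fixed point.

\subsection*{The method and its limits}

The main tool is a form of Mautner's phenomenon \cite{Mautner}. Suppose that \(g\) fixes a point \(y\) and conjugates a bounded subgroup \(H\) to a larger subgroup. Then \(g\) also fixes the projection of \(y\) to the fixed set of \(H\). In a transformation group, the subgroup supported in one ball is generated by elements that enlarge any other given ball. We can therefore project to the fixed sets one ball at a time without losing what has been gained. This takes the place of the dimension bound in Helly-type arguments \cite{Farb}. For diffeomorphisms, we prove a quantitative version and combine it with an averaging argument over many small balls.

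We do not know whether Theorem \ref{thm:diff} holds for \(n\geq2\) and \(r\geq1+n/2\). Nor do our arguments produce a finitely generated example, since they depend on infinite strongly bounded sets. Finally, SB-generation by itself implies no fixed-point theorem. Vlamis's third family, the homeomorphism groups of well-ordered spaces, contains groups that surject onto \(\bz\); see \cite{DHL} for their geometry in the countable case.

\section{Projections to fixed sets}\label{sec:projections}

Let a group \(G\) act isometrically on a metric space \(Y\). For \(A\subset G\) and \(y\in Y\), put
\[
D_A(y)=\sup_{a\in A}d(y,ay).
\]
The function \((g,h)\mapsto d(gy,hy)\) is a left-invariant pseudo-metric on \(G\), and adding the discrete metric makes it a metric. Hence \(D_A(y)<\infty\) whenever \(A\) is strongly bounded. In particular, a subgroup that is strongly bounded in \(G\) has bounded orbits.

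We use the following facts about a Hadamard space \(Y\); see \cite[Chapter II.2]{BH}. The displacement function of an isometry is convex. Every nonempty closed convex set has a 1-Lipschitz nearest-point projection, and every nonempty bounded set has a unique circumcenter. If \(m\) is the midpoint of \(x\) and \(x'\), then
\begin{equation}\label{eq:CN}
d(y,m)^2\leq\tfrac12d(y,x)^2+\tfrac12d(y,x')^2-\tfrac14d(x,x')^2 .
\end{equation}

For Banach spaces, recall that surjective isometries are affine by the Mazur--Ulam theorem. By the Ryll-Nardzewski theorem, a group of isometries of a reflexive space with bounded orbits has a fixed point, which we may take as the origin. The Alaoglu--Birkhoff decomposition then applies (see \cite{BRS}): if \(H\) is a group of linear isometries of a reflexive space \(E\), then
\[
E=E^H\oplus\overline{\operatorname{span}}\{hv-v:h\in H,\ v\in E\},
\]
and the component of \(v\) in \(E^H\) is the unique fixed vector in the closed convex hull of \(Hv\).

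\begin{Def}
Let \(H\) be a group of isometries of a test space \(Y\) with bounded orbits. If \(Y\) is a Hadamard space, let \(P_H\) be the nearest-point projection to \(\Fix(H)\). If \(Y\) is a reflexive Banach space, let \(P_Hy\) be the unique \(H\)-fixed point in the closed convex hull of \(Hy\).
\end{Def}

A Hilbert space may be treated in either way. In both cases \(P_H\) is a 1-Lipschitz retraction onto \(\Fix(H)\), and for every isometry \(g\),
\begin{equation}\label{eq:P}
P_{gHg^{-1}}(gy)=gP_Hy,\qquad d(y,P_Hy)\leq D_H(y).
\end{equation}
In the Hadamard case, the inequality holds because the circumcenter of \(Hy\) is fixed by \(H\) and lies within \(D_H(y)\) of \(y\). In the Banach case, \(P_H\) is moreover affine and constant on \(H\)-orbits.

\section{Enlarging elements}\label{sec:criterion}

In this section, we give a criterion for assembling fixed points of subgroups into a global fixed point.

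\begin{Def}
An element \(g\) of a group \emph{enlarges} a subgroup \(H\) if \(gHg^{-1}\supset H\). Equality is allowed.
\end{Def}

\begin{lemma}\label{lem:mautner}
Let \(G\) act isometrically on a test space \(Y\), and let \(H<G\) have bounded orbits. If \(g\in G\) enlarges \(H\) and fixes \(y\), then \(g\) fixes \(P_Hy\).
\end{lemma}

\begin{proof}
Let \(z=P_Hy\). Suppose first that \(Y\) is a Hadamard space. The point \(gz\) is fixed by \(gHg^{-1}\), and hence by \(H\). As \(d(y,gz)=d(y,z)\) and the nearest point of \(\Fix(H)\) to \(y\) is unique, we have \(gz=z\).

Now suppose that \(Y\) is a reflexive Banach space. The groups \(H_j=g^jHg^{-j}\), \(j\geq0\), form an increasing sequence, and \(P_{H_j}y=g^jz\) by \eqref{eq:P}. Each \(H_j\) fixes the point \(g^jz\), which is at distance \(\|z-y\|\) from \(y\). So \(H_\infty=\bigcup_jH_j\) has bounded orbits. Let \(z_\infty=P_{H_\infty}y\).

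Given \(\epsilon>0\), there are an index \(j\) and a point \(w\) in the convex hull of \(H_jy\) with \(\|w-z_\infty\|<\epsilon\). For \(i\geq j\), the map \(P_{H_i}\) sends \(w\) to \(g^iz\) and fixes \(z_\infty\), so \(\|g^iz-z_\infty\|<\epsilon\). Thus the sequence \(g^iz\) converges. Its consecutive terms are at the constant distance \(\|gz-z\|\), so \(gz=z\).
\end{proof}

\begin{proposition}\label{prop:criterion}
Let \(H_1,\dots,H_m\) be subgroups of \(G\), each strongly bounded in \(G\). Suppose that whenever \(i<j\), the group \(H_i\) is generated by elements that enlarge \(H_j\). Then \(N=\langle H_1,\dots,H_m\rangle\) has a fixed point in every isometric action of \(G\) on a test space \(Y\). Moreover, for all \(y\in Y\),
\[
d(y,\Fix(N))\leq\sum_{j=1}^mD_{H_j}(y).
\]
\end{proposition}

\begin{proof}
Put \(y_0=y\) and \(y_j=P_{H_j}y_{j-1}\). Assume inductively that \(y_{j-1}\) is fixed by \(H_1,\dots,H_{j-1}\). Each of these groups has a generating set whose elements enlarge \(H_j\), and by Lemma \ref{lem:mautner} these generators fix \(y_j\). So \(y_j\) is fixed by \(H_1,\dots,H_j\), and \(y_m\) is fixed by \(N\). As \(P_{H_j}\) is 1-Lipschitz, we have \(d(y,y_j)\leq d(y,P_{H_j}y)+d(y,y_{j-1})\). The estimate now follows from \eqref{eq:P}.
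\end{proof}

\begin{remark}\label{rem:kazhdan}
If \(A\) is any generating set of \(G\), then each \(H_j\) has bounded word length with respect to \(A\). So there is a constant \(C\), independent of the space and the action, with \(d(y,\Fix(N))\leq C\,D_A(y)\). In particular, if \(N=G\), then every strongly bounded generating set is a Kazhdan set for all unitary representations of the abstract group \(G\). This is the natural form of property (T) for SB-generated groups.
\end{remark}

\section{Homeomorphism groups of closed manifolds}

Let \(M\) be a closed \(n\)-manifold. By a \emph{ball} we mean the image of the open unit ball under an open embedding \(\br^n\to M\). For a ball \(B\), let \(H_B\) be the group of homeomorphisms with compact support in \(B\). It lies in \(\Homeo_0(M)\) by the Alexander trick.

We need two known results. First, \(H_B\) is strongly bounded in \(\Homeo_0(M)\) \cite[Lemmas 3.3 and 4.3]{Vlamis}. Second, we use the fragmentation lemma of Edwards--Kirby \cite{EK}: given an open cover of a manifold, every homeomorphism joined to the identity by a compactly supported isotopy is a product of homeomorphisms, each compactly supported in a member of the cover.

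\begin{lemma}\label{lem:balls}
If \(B\) and \(B'\) are balls, then \(H_B\) is generated by elements that enlarge \(H_{B'}\).
\end{lemma}

\begin{proof}
An element \(g\) with \(g(B')\supset B'\) enlarges \(H_{B'}\). Let \(L\) be the subgroup generated by all such elements of \(H_B\). By fragmentation in \(B\), it suffices to find, for each \(x\in B\), a neighborhood \(O\subset B\) of \(x\) such that every homeomorphism compactly supported in \(O\) lies in \(L\).

If \(x\notin\partial B'\), take \(O\) to be contained in \(B'\) or disjoint from \(B'\). Then each such homeomorphism preserves \(B'\).

If \(x\in\partial B'\), work in the chart that defines \(B'\). Pushing radially outward near \(x\) gives \(g\in H_B\) with \(g(B')\supset B'\cup\{x\}\). Take \(O=B\cap g(B')\). If \(h\) is compactly supported in \(O\), then \(hg(B')=g(B')\supset B'\). So both \(g\) and \(hg\) lie in \(L\), and hence so does \(h\).
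\end{proof}

\begin{theorem}\label{thm:homeo}
If \(M\) is a closed manifold, then \(\Homeo_0(M)\) has the fixed-point property.
\end{theorem}

\begin{proof}
Cover \(M\) by balls \(B_1,\dots,B_m\). By fragmentation, the strongly bounded subgroups \(H_{B_1},\dots,H_{B_m}\) generate \(\Homeo_0(M)\). Now apply Lemma \ref{lem:balls} and Proposition \ref{prop:criterion}.
\end{proof}

\section{Big mapping class groups}

Let \(F\) be an orientable borderless surface of finite type, let \(K\subset F\) be a Cantor set, and put \(G=\mcg(F\ssm K)\). Every homeomorphism of \(F\ssm K\) extends to \(F\). We write \([f]\in G\) for the class of a homeomorphism \(f\) of \(F\) that preserves \(K\), and we write \(N\) for the Cantor braid group.

For a closed disk \(D\subset F\) whose boundary misses \(K\), let \(G_D<N\) consist of the classes with a representative supported in \(D\). Call \(D\) a \emph{Cantor disk} if both \(K\cap D\) and \(K\ssm D\) are nonempty. We will often use that any two Cantor sets in the interior of a disk differ by a homeomorphism fixing the boundary.

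\begin{lemma}\label{lem:diskSB}
If \(D\) is a Cantor disk, then \(G_D\) is strongly bounded in \(G\).
\end{lemma}

\begin{proof}
The surface \(F\ssm K\) is the connected sum of \(F\) and the sphere minus a Cantor set. By \cite[Theorem 5.2]{Vlamis}, it has a finite-type subsurface \(\Sigma\) such that the classes restricting to the identity on \(\Sigma\) form a strongly bounded set. Some small Cantor disk is disjoint from \(\Sigma\), and \(G\) acts transitively on isotopy classes of Cantor disks. So \(G_D\) is conjugate into a strongly bounded set.
\end{proof}

Next we need a substitute for fragmentation. Let \(E\) be either \(F\) or a Cantor disk, and let \(N_E\) denote \(N\) or \(G_E\), respectively. Take a finite connected simplicial graph in the interior of \(E\), with at least one edge. Thicken its vertices to disjoint disks \(T_v\) and its edges to disjoint bands. For an edge \(e\), let \(D_e\) be the disk formed by its band and its two vertex disks. We say that the thickened graph \emph{fills} \(E\) if
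\begin{itemize}
\item \(K\cap E\) lies in the interiors of the \(T_v\) and meets every \(T_v\), and
\item each complementary region is a disk, a once-punctured disk, or a collar of \(\partial E\).
\end{itemize}

\begin{lemma}\label{lem:generation}
If a thickened graph fills \(E\), then the groups \(G_{D_e}\) generate \(N_E\).
\end{lemma}

\begin{proof}
Let \(H\) be the subgroup they generate, and note that it contains every \(G_{T_v}\). Let \(m\) be the number of vertices. Fix \([f]\in N_E\), with \(f\) supported in \(E\).

Cover \(K\cap E\) by the interiors of disjoint closed disks \(W_1,\dots,W_q\), each meeting \(K\). Choose them so small that every \(W_i\) and every \(f(W_i)\) lies in the interior of a vertex disk, and so numerous that each \(T_v\) contains at least \(2m\) of the \(W_i\) and at least \(2m\) of the \(f(W_i)\).

Call a homeomorphism \(\varphi\) \emph{admissible} if it is supported in \(E\) and isotopic to the identity in \(F\), each \(\varphi(W_i)\) lies in the interior of a vertex disk, and each vertex disk contains some \(\varphi(W_i)\). In this case there is a homeomorphism \(t\) supported in \(\bigcup_vT_v\) with \(t\varphi(K)=K\). The coset \(c(\varphi)=H[t\varphi]\) does not depend on \(t\).

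A \emph{move} replaces an admissible \(\varphi\) by an admissible \(u\varphi\), where \(u\) is supported in some \(D_e\). Moves preserve \(c\). Indeed, if \(t\) and \(t'\) are chosen for \(\varphi\) and \(u\varphi\), then \(t'ut^{-1}\) preserves \(K\) and is supported in the disjoint union of \(D_e\) and the other vertex disks. So its class lies in \(H\).

Suppose that \(\varphi(W_i)\) shares its vertex disk with some other \(\varphi(W_j)\). Then a sequence of moves slides \(\varphi(W_i)\) along any prescribed homotopy class of paths in \(E\) that avoids the other disks and ends in a vertex disk. To see this, homotope the path into the thickened graph, using the filling condition. Then cut it into subpaths, each lying in one \(D_e\) and ending in a vertex disk. Finally, shrink \(\varphi(W_i)\) and push it along these subpaths in turn.

We now start from \(\varphi=\id\). Choose \(2m\) distinct indices \(a_v,b_v\) with \(W_{a_v}\subset T_v\) and \(f(W_{b_v})\subset T_v\). Slide each \(W_{b_v}\) into \(T_v\), leaving the \(W_{a_v}\) in place. Then slide every remaining \(W_i\) into the vertex disk that contains \(f(W_i)\). After further moves inside the vertex disks, we reach an admissible \(\varphi\) that agrees with \(f\) on every \(W_i\).

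The map \(f\varphi^{-1}\) fixes the disks \(f(W_i)\) pointwise and is isotopic to the identity in \(E\). By the Birman exact sequence \cite[Section 4.2]{FM}, it is isotopic, relative to these disks and to \(\partial E\), to a product of slides of single disks along loops and twists about their boundaries. Each vertex disk contains at least two of the \(f(W_i)\), so all of these can be carried out by moves. We thus reach an admissible \(\varphi'\) that is isotopic to \(f\) relative to \(\bigcup_iW_i\) and the complement of \(E\). Therefore \(H[f]=c(\varphi')=c(\id)=H\).
\end{proof}

\begin{lemma}\label{lem:edges}
Let a thickened graph with at least three vertices fill \(F\). If \(e\) and \(e'\) are distinct edges, then \(G_{D_e}\) is generated by elements that enlarge \(G_{D_{e'}}\).
\end{lemma}

\begin{proof}
Write \(D=D_e\) and \(U=D_{e'}\). If these disks are disjoint, then the two groups commute. Otherwise \(A=D\cap U\) is a vertex disk, cut off from the rest of \(D\) by an arc \(\alpha\). Choose a second arc in \(D\), with the same endpoints as \(\alpha\) and missing \(K\), so that the two arcs divide \(D\) into three consecutive disks \(A,A',A''\), each meeting \(K\). There is a homeomorphism \(g\) supported in \(D\) that preserves \(K\) and sends \(A\) onto \(A\cup A'\). Then \(g(U)=U\cup A'\), so \([g]\) enlarges \(G_U\).

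Apply Lemma \ref{lem:generation} to a path in \(D\) with one vertex in each of \(A\), \(A'\), and \(A''\). It shows that \(G_D\) is generated by \(G_{A\cup A'}\) and \(G_{A'\cup A''}\). The second of these groups commutes with \(G_U\). If \(h\) represents an element of the first and is supported in \(A\cup A'\), then \(hg(U)=g(U)\supset U\). So \([h]=[hg][g]^{-1}\), and both \([hg]\) and \([g]\) enlarge \(G_U\).
\end{proof}

\begin{theorem}\label{thm:mcg}
In every isometric action of \(\mcg(F\ssm K)\) on a test space, the Cantor braid group has a fixed point.
\end{theorem}

\begin{proof}
Any two Cantor sets in \(F\) differ by a homeomorphism. So there is a thickened graph with at least three vertices that fills \(F\), and each of its disks \(D_e\) is a Cantor disk. By Lemmas \ref{lem:diskSB}, \ref{lem:generation}, and \ref{lem:edges}, the groups \(G_{D_e}\) generate \(N\) and satisfy the hypotheses of Proposition \ref{prop:criterion}.
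\end{proof}

When \(F\) is a sphere with at most three punctures, \(G/N\) is finite, and so it fixes a point of \(\Fix(N)\). This gives the two corollaries stated in the introduction.

\section{Diffeomorphism groups}

Let \(M\) be a closed smooth \(n\)-manifold, let \(1\leq r<\infty\), and put \(G=\Diff^r_0(M)\), with the \(C^r\) topology. Fix a Riemannian metric. Let \(V\) be the set of maps \(\exp\circ X\), where \(X\) is a \(C^r\) vector field of norm less than a small constant. Then \(V\) is an identity neighborhood in \(G\), and so it generates \(G\). For a compact set \(K\subset M\), let \(V_K\) be the set of elements of \(V\) supported in \(K\).

\begin{lemma}\label{lem:frag}
Let \(O_1,\dots,O_q\) be open sets covering a compact set \(K\), and let \(V'\) be an identity neighborhood in \(G\). There is \(N\) such that every element of \(V_K\) is a product of at most \(N\) elements of \(V'\), each supported in some \(K\cap O_i\).
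\end{lemma}

\begin{proof}
Let \(f=\exp\circ X\in V_K\), and put \(f_t=\exp\circ(tX)\). The maps \(f_t^{\pm1}\) are uniformly bounded in \(C^r\). Hence \(f_tf_s^{-1}\), which is supported in \(K\), is at \(C^r\)-distance \(O(|t-s|)\) from the identity, uniformly in \(f\). So we may assume that \(X\) is as small as we like.

Choose smooth functions \(\lambda_i\geq0\), compactly supported in \(O_i\), whose sum is \(1\) on \(K\). Let \(g_i=\exp\circ((\lambda_1+\dots+\lambda_i)X)\). Then \(f\) is the product of the maps \(g_{i-1}^{-1}g_i\). The \(i\)th of these is supported in \(K\cap O_i\) and tends to the identity as \(X\to0\).
\end{proof}

A \emph{chart} will be a smooth open embedding \(\br^n\to M\). In a chart, \(B_\rho\) denotes the closed ball of radius \(\rho\) about the origin.

\subsection{SB-generation}

We encode a sequence of diffeomorphisms in finitely many, following Avila \cite{Avila}, Militon \cite{Militon}, and Le Roux--Mann \cite{LRM}. The use of affine subgroups comes from \cite{LRM}, and we add a Baire category argument to obtain a uniform bound.

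\begin{theorem}\label{thm:diffSB}
If \(r\neq n+1\), then \(V\) is strongly bounded in \(G\). In particular, \(\Diff_0^r(M)\) is SB-generated.
\end{theorem}

\begin{proof}
Let \(\ell(g)\) be the distance from \(g\) to the identity in a left-invariant metric on \(G\). Fix a chart, and let \(G_\rho\) be the identity component of the Polish group of \(C^r\) diffeomorphisms supported in \(B_\rho\). By Lemma \ref{lem:frag}, it suffices to show that \(\ell\) is bounded on an identity neighborhood in \(G_1\).

There are nontrivial smooth flows \(\varphi^t\) and \(\psi^s\) supported in \(B_1\) with \(\psi^s\varphi^t\psi^{-s}=\varphi^{te^s}\) \cite[Section 3]{LRM}. Write \(\varphi=\varphi^1\). We claim that for each \(\rho\geq1\), the function \(h\mapsto\ell(h\varphi h^{-1})\) is bounded near the identity in \(G_\rho\).

Suppose not. Extend a suitable homothety to an element \(\sigma\in G\) such that the balls \(\sigma^j(B_\rho)\), \(j\geq0\), are disjoint and shrink to a point. Choose open identity neighborhoods \(O_k\subset G_\rho\) so small that, for all choices of \(a_k,b_k\in O_k\), the products
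\[
a=\prod_{k\geq1}\sigma^{2^{k+1}}a_k\sigma^{-2^{k+1}},\qquad
b=\prod_{k\geq1}\sigma^{2^k}b_k\sigma^{-2^k}
\]
converge in \(G\). Since \([\psi^s,\varphi^t]=\varphi^{t(e^s-1)}\), there are a positive integer \(m_k\) and elements \(\psi^{s_k},\varphi^{t_k}\in O_k\) with \([\psi^{s_k},\varphi^{t_k}]^{m_k}=\varphi\). By assumption, we can choose \(h_k\in G_\rho\) with \(\ell(h_k\varphi h_k^{-1})>3^km_k\), and so close to the identity that \(a_k=h_k\psi^{s_k}h_k^{-1}\) and \(b_k=h_k\varphi^{t_k}h_k^{-1}\) lie in \(O_k\).

The equation \(2^{i+1}=2^k+2^l\) forces \(i=l=k\). Comparing supports, we find
\[
[a,\sigma^{2^k}b\sigma^{-2^k}]=\sigma^{2^{k+1}}[a_k,b_k]\sigma^{-2^{k+1}}.
\]
So \(\ell([a_k,b_k])=O(2^k)\), and hence \(\ell(h_k\varphi h_k^{-1})=O(2^km_k)\). This contradiction proves the claim.

After conjugating, the claim shows that \(h\mapsto\ell(h\varphi h^{-1})\) is locally bounded on \(G_\rho\). For each positive integer \(\rho\), cover \(G_\rho\) by countably many open sets on which this function is bounded. As \(r\neq n+1\), the group \(\bigcup_\rho G_\rho\) is simple \cite{Epstein,Mather}. Hence \(G_1\) is a countable union of sets of the form
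\[
Z=G_1\cap\{h_1\varphi^{\epsilon_1}h_1^{-1}\cdots h_q\varphi^{\epsilon_q}h_q^{-1}:h_i\in U_i\},
\]
where \(\epsilon_i=\pm1\) and the \(U_i\) are among the chosen open sets. Each \(Z\) is analytic, and \(\ell\) is bounded on it. One such \(Z\) is nonmeager, and then \(ZZ^{-1}\) is an identity neighborhood in \(G_1\) by Pettis's theorem \cite[Theorem 9.9]{Kechris}.
\end{proof}

\subsection{Almost fixed points for a ball}

For the rest of the section, assume that
\[
\kappa:=\tfrac n2-(r-1)>0.
\]
Let \(G\) act isometrically on a Hadamard space \(Y\), and abbreviate \(D_{V_K}\) to \(D_K\). The letter \(C\) denotes constants that may depend on \(M\), on \(r\), and on choices made in \(M\), but never on \(Y\), the action, or the parameters \(j\) and \(\delta\) below.

The first lemma is in the spirit of the martingale proof that Hadamard spaces have metric cotype \cite{EMN}.

\begin{lemma}\label{lem:midpoint}
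Let \(A_1,\dots,A_k\) be sets of isometries of \(Y\), each containing the identity, such that elements of distinct sets commute. Suppose that \(d(y,a_1\cdots a_ky)\leq1\) for all \(a_i\in A_i\). Then there are an index \(i\) and a point \(q\) with \(d(y,q)\leq1\) and \(D_{A_i}(q)\leq3/\sqrt k\).
\end{lemma}

\begin{proof}
Suppose not. For \(0\leq i\leq k\), let \(R_i(q)\) be the supremum of \(d(y,bq)^2\) over \(b\in A_{i+1}\cdots A_k\). Put \(q_0=y\), so that \(R_0(q_0)\leq1\).

Given \(q_{i-1}\) with \(R_{i-1}(q_{i-1})\leq1\), we have \(d(y,q_{i-1})\leq1\). So some \(a\in A_i\) moves \(q_{i-1}\) by more than \(3/\sqrt k\). Let \(q_i\) be the midpoint of \(q_{i-1}\) and \(aq_{i-1}\). For \(b\in A_{i+1}\cdots A_k\), the point \(bq_i\) is the midpoint of \(bq_{i-1}\) and \(abq_{i-1}\). By \eqref{eq:CN},
\[
R_i(q_i)\leq R_{i-1}(q_{i-1})-\frac9{4k}.
\]
This leads to \(R_k(q_k)<0\), which is absurd.
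\end{proof}

\begin{lemma}\label{lem:local}
Let \(K=B_1\) in some chart, and suppose that \(D_M(y)\leq1\). For every integer \(j\geq1\), there is \(z\in Y\) with
\[
d(y,z)\leq C\log(j+1)\qquad\text{and}\qquad D_K(z)\leq C2^{-\kappa j}.
\]
\end{lemma}

\begin{proof}
In the chart, put \(\|f\|=\max_{1\leq s\leq r}\sup|D^s(f-\id)|\). Fix \(\tau\in(0,\frac12)\) such that every \(f\) supported in \(B_3\) with \(\|f\|\leq\tau\) lies in \(V\). Let \(W_j\) be the set of \(f\) supported in \(K\) with \(\|f\|\leq\tau2^{-j(r-1)}\).

We first note that every element of \(V_K\) is a product of at most \(C2^{j(r-1)}\) elements of \(W_j\). By Lemma \ref{lem:frag}, we need only check this for \(f\) supported in \(K\) with \(\|f\|\leq\tau\). The maps \(f_t=\id+t(f-\id)\) satisfy \(f_tf_s^{-1}=\id+(t-s)(f-\id)\circ f_s^{-1}\). So \(\|f_tf_s^{-1}\|\leq C|t-s|\), and it suffices to subdivide \([0,1]\).

Fix a smooth function \(\chi\) that is supported in \(B_3\) and equals \(1\) on \(B_2\). Let \(\sigma\) be the time-one map of the vector field \(-(\log2)\chi(x)x\). Choose \(k\geq2^{jn}/C\) points \(c_i\in B_1\) such that the closed balls of radius \(2^{-j}\) about them are disjoint. Let \(t_i\) be the time-one map of \(\chi(x)c_i\), which is a product of at most \(C\) elements of \(V\). On \(K\), the map \(g_i=t_i\sigma^j\) is given by \(x\mapsto c_i+2^{-j}x\).

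The elements of \(A_i=g_iW_jg_i^{-1}\) have norm at most \(\tau\), and different \(A_i\) are supported in disjoint balls. So \(A_1\cdots A_k\subset V\). Let \(i\) and \(q\) be given by Lemma \ref{lem:midpoint}, and put \(z=g_i^{-1}q\). Each element of \(W_j\) moves \(z\) by at most \(C2^{-jn/2}\). Therefore
\begin{equation}\label{eq:first}
D_K(z)\leq C2^{-\kappa j},\qquad d(y,z)\leq C+d(y,\sigma^jy).
\end{equation}

The trivial bound \(d(y,\sigma^jy)\leq Cj\) is not good enough, but \eqref{eq:first} improves it. If \(x\) is a product of \(L\) elements of \(V_K\), then
\[
d(y,xy)\leq2d(y,z)+L\,D_K(z)\leq Cj+CL2^{-\kappa j}
\]
for every \(j\). Taking \(j\) comparable to \(\log(L+1)\) gives \(d(y,xy)\leq C\log(L+1)\). Now \(\sigma\) is conjugate, by a fixed element of \(G\), to the time-one map of a flow supported in \(K\). That map is a product of at most \(C\) elements of \(V_K\). Hence \(d(y,\sigma^jy)\leq C\log(j+1)\), and substituting this in \eqref{eq:first} finishes the proof.
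\end{proof}

\subsection{From balls to the manifold}

We now run the argument of Proposition \ref{prop:criterion} with sets of almost fixed points in place of fixed sets. The slow growth in Lemma \ref{lem:local} is what makes this possible. Choose closed unit balls \(K_1,\dots,K_m\) in charts, such that their interiors cover \(M\).

\begin{lemma}\label{lem:global}
Let \(0\leq i\leq m\), and let \(L\) be a compact subset of \(\intr K_1\cup\dots\cup\intr K_i\). If \(D_M(y)\leq1\), then for every \(\delta\in(0,\frac12]\) there is \(z\in Y\) with
\[
d(y,z)\leq C\log(1/\delta)\qquad\text{and}\qquad D_L(z)\leq\delta .
\]
\end{lemma}

\begin{proof}
We induct on \(i\); the case \(i=0\) is trivial. Put \(K=K_i\) and \(O=\intr K_1\cup\dots\cup\intr K_{i-1}\). In the chart of \(K\), choose a smooth function \(\lambda\geq0\) that has compact support in \(O\) and is positive on \(L\cap\partial K\). Let \(g\) be the time-one map of the vector field \(\lambda(x)x\). Then \(g(K)\supset K\) and \(g(\intr K)\supset L\cap K\).

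Choose an open set \(O'\supset L\ssm g(\intr K)\) with compact closure in \(O\ssm K\). Put \(L'=\overline{O'}\cup\supp\lambda\), a compact subset of \(O\). There is \(N\geq2\) with the following properties:
\begin{enumerate}
\item \(g\) is a product of at most \(N\) elements of \(V_{L'}\);
\item every element of \(g^{-1}V_Kg\) is a product of at most \(N\) elements of \(V_K\);
\item every element of \(V_L\) is a product of at most \(N\) elements, each of which either lies in \(gV_Kg^{-1}\), or lies in \(V_{L'}\) and has support disjoint from \(K\).
\end{enumerate}
The first holds because \(g\) lies in a flow supported in \(L'\). The other two follow from Lemma \ref{lem:frag} with \(V'=V\cap gVg^{-1}\). For (2) we use that \(g^{-1}(K)\subset K\), and for (3) that \(g(\intr K)\) and \(O'\) cover \(L\).

By induction, there is \(w\in Y\) with \(d(y,w)\leq C\log(1/\delta)\) and \(D_{L'}(w)\leq\delta\). By (1), we have \(d(w,gw)\leq N\delta\). For \(s\geq0\), put
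\[
Y_s=\{x\in Y:D_K(x)\leq\delta N^{-s}\},\qquad\rho_s=d(w,Y_s).
\]
The sets \(Y_s\) are decreasing, closed, and convex, and they are nonempty by Lemma \ref{lem:local}. By (2), we have \(gY_s\subset Y_{s-1}\).

Let \(I=\lceil1/\delta\rceil\). Lemma \ref{lem:local}, applied with some \(j\leq C/\delta\), gives \(\rho_I\leq C\log(1/\delta)\). By the pigeonhole principle, there is \(s\in\{1,\dots,I\}\) with
\[
\rho_s^2-\rho_{s-1}^2\leq\delta\rho_I^2 .
\]
Let \(z\) be the point of \(Y_s\) nearest to \(w\), so that \(d(y,z)\leq C\log(1/\delta)\). Both \(z\) and \(gz\) lie in \(Y_{s-1}\), and both are within \(\rho_s+N\delta\) of \(w\). Their midpoint also lies in \(Y_{s-1}\), so \eqref{eq:CN} gives
\[
\tfrac14d(z,gz)^2\leq(\rho_s+N\delta)^2-\rho_{s-1}^2\leq C\delta\log^2(1/\delta).
\]
In particular, \(d(z,gz)\leq C\delta^{1/3}\).

It remains to estimate the two kinds of factors in (3). An element of \(gV_Kg^{-1}\) moves \(z\) by at most \(2d(z,gz)+\delta\). An element of \(V_{L'}\) with support disjoint from \(K\) commutes with \(V_K\). It therefore preserves \(Y_s\) and commutes with the projection to \(Y_s\), so it moves \(z\) by at most \(D_{L'}(w)\leq\delta\). Thus \(D_L(z)\leq C\delta^{1/3}\). Replacing \(\delta\) by a small constant multiple of \(\delta^3\) completes the induction.
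\end{proof}

The final step is the usual rescaling argument for fixed points; compare \cite{Shalom}.

\begin{theorem}\label{thm:diff}
Let \(M\) be a closed smooth \(n\)-manifold. If \(r<1+n/2\), then every isometric action of \(\Diff^r_0(M)\) on a Hadamard space has a fixed point.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:global} with \(L=M\) and \(\delta=\frac12\). Its constant does not depend on the action, and a rescaled Hadamard space is again a Hadamard space. So there is \(T\) with the following property: for every \(y\) with \(D_M(y)<\infty\), there is \(z\) with
\[
d(y,z)\leq T\,D_M(y)\qquad\text{and}\qquad D_M(z)\leq\tfrac12D_M(y).
\]
The hypothesis on \(r\) implies that \(r\neq n+1\), so \(D_M(y)\) is finite for every \(y\) by Theorem \ref{thm:diffSB}. Iterating from any point \(y\) gives a Cauchy sequence along which \(D_M\) tends to zero. The function \(D_M\) is 2-Lipschitz, so it vanishes at the limit. The limit is therefore fixed by \(V\), and hence by \(G\).
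\end{proof}

The fixed point lies within \(2T\,D_M(y)\) of \(y\). So, as in Remark \ref{rem:kazhdan}, the set \(V\) is a Kazhdan set for the abstract group \(\Diff^r_0(M)\).

\begin{thebibliography}{99}

\bibitem{Avila} A. Avila, \emph{Distortion elements in \(\Diff^\infty(\br/\bz)\)}, arXiv:0808.2334.

\bibitem{BRS} U. Bader, C. Rosendal, and R. Sauer, \emph{On the cohomology of weakly almost periodic group representations}, J. Topol. Anal. \textbf{6} (2014).

\bibitem{Bavard} J. Bavard, \emph{Hyperbolicit\'e du graphe des rayons et quasi-morphismes sur un gros groupe modulaire}, Geom. Topol. \textbf{20} (2016).

\bibitem{Boke} L. B\"oke, \emph{Non-orientable surfaces have stably unbounded homeomorphism group}, arXiv:2602.10707.

\bibitem{BHW} J. Bowden, S. Hensel, and R. Webb, \emph{Quasi-morphisms on surface diffeomorphism groups}, J. Amer. Math. Soc. \textbf{35} (2022).

\bibitem{Bridson} M. R. Bridson, \emph{Semisimple actions of mapping class groups on CAT(0) spaces}, London Math. Soc. Lecture Note Ser. 368, 2010.

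\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{BG} N. Brown and E. Guentner, \emph{Uniform embeddings of bounded geometry spaces into reflexive Banach space}, Proc. Amer. Math. Soc. \textbf{133} (2005).

\bibitem{Cohen} M. P. Cohen, \emph{On the large-scale geometry of diffeomorphism groups of 1-manifolds}, arXiv:1606.03994.

\bibitem{DHL} G. Domat, H. Hoganson, and R. A. Lyman, \emph{Coarse geometry of homeomorphism groups: Classifying countable Stone spaces}, arXiv:2607.01196.

\bibitem{EK} R. D. Edwards and R. C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. \textbf{93} (1971).

\bibitem{Epstein} D. B. A. Epstein, \emph{The simplicity of certain groups of homeomorphisms}, Compositio Math. \textbf{22} (1970).

\bibitem{EMN} A. Eskenazis, M. Mendel, and A. Naor, \emph{Nonpositive curvature is not coarsely universal}, Invent. Math. \textbf{217} (2019).

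\bibitem{Farb} B. Farb, \emph{Group actions and Helly's theorem}, Adv. Math. \textbf{222} (2009).

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{LRM} F. Le Roux and K. Mann, \emph{Strong distortion in transformation groups}, Bull. Lond. Math. Soc. \textbf{50} (2018).

\bibitem{Mann} K. Mann, \emph{Automatic continuity for homeomorphism groups and applications}, Geom. Topol. \textbf{20} (2016).

\bibitem{MannRafi} K. Mann and K. Rafi, \emph{Large-scale geometry of big mapping class groups}, Geom. Topol. \textbf{27} (2023).

\bibitem{MannRosendal} K. Mann and C. Rosendal, \emph{Large-scale geometry of homeomorphism groups}, Ergodic Theory Dynam. Systems \textbf{38} (2018).

\bibitem{Mather} J. N. Mather, \emph{Commutators of diffeomorphisms}, I and II, Comment. Math. Helv. \textbf{49} (1974) and \textbf{50} (1975).

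\bibitem{Mautner} F. I. Mautner, \emph{Geodesic flows on symmetric Riemann spaces}, Ann. of Math. \textbf{65} (1957).

\bibitem{Meg} M. G. Megrelishvili, \emph{Every semitopological semigroup compactification of the group \(H_+[0,1]\) is trivial}, Semigroup Forum \textbf{63} (2001).

\bibitem{Militon} E. Militon, \emph{\'El\'ements de distorsion de \(\Diff_0^\infty(M)\)}, Bull. Soc. Math. France \textbf{141} (2013).

\bibitem{Navas} A. Navas, \emph{Actions de groupes de Kazhdan sur le cercle}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002).

\bibitem{RosendalEq} C. Rosendal, \emph{Equivariant geometry of Banach spaces and topological groups}, Forum Math. Sigma \textbf{5} (2017).

\bibitem{RosendalBook} C. Rosendal, \emph{Coarse geometry of topological groups}, Cambridge University Press, 2022.

\bibitem{SC} A. Schaffer-Cohen, \emph{Graphs of curves and arcs quasi-isometric to big mapping class groups}, Groups Geom. Dyn. \textbf{18} (2024).

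\bibitem{Shalom} Y. Shalom, \emph{Rigidity of commensurators and irreducible lattices}, Invent. Math. \textbf{141} (2000).

\bibitem{Vlamis} N. G. Vlamis, \emph{Strongly bounded generation in transformation groups}, arXiv:2510.07541.

\bibitem{Wolpert} S. A. Wolpert, \emph{Geometry of the Weil--Petersson completion of Teichm\"uller space}, Surv. Differ. Geom. \textbf{8} (2003).

\bibitem{Yu} G. Yu, \emph{Hyperbolic groups admit proper affine isometric actions on \(\ell^p\)-spaces}, Geom. Funct. Anal. \textbf{15} (2005).

\end{thebibliography}

\end{document}
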